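\documentclass{article}

\title{Cyclic sieving for transfer matrices, with applications to supercongruences and partitions of Rogers--Ramanujan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\stat}{\operatorname{stat}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}
\maketitle

\begin{abstract}
We give a criterion for the closed walks of a polynomial transfer matrix to exhibit the cyclic sieving phenomenon. For an irreducible matrix with a distinguished empty state, this happens exactly when the associated partition generating function is admissible in the sense of Kontsevich and Soibelman. Any series of Andrews--Gordon type for this function yields sieving at all orders prime to an explicit integer. We prove that sieving forces supercongruences modulo $p^{2h}$, and that sieving matrices of bounded size and degree have only finitely many characteristic polynomials. Cyclic sequences in which any $r$ consecutive terms sum to at most $k$ are shown to sieve if and only if $\gcd(k+1,r-1)=1$.
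\end{abstract}

\section{Introduction}
For every square integer matrix $A$, the numbers $a_n=\Tr(A^n)$ obey the Gauss congruences $\sum_{d\mid n}\mu(d)a_{n/d}\equiv 0 \bmod n$. Gorodetsky \cite{Gor} introduced a polynomial version, the $q$-Gauss congruences
\[
\sum_{d\mid n}\mu(d)a_{n/d}(q^d)\equiv 0 \bmod [n]_q \qquad (n\ge1),
\]
where $a_n(q)\in\Z[q]$ and $[n]_q=1+q+\dots+q^{n-1}$. He proved \cite[Cor.~2.3]{Gor} that they are equivalent to
\begin{equation}\label{eq:crit}
a_n(\omega)=a_{n/\ord(\omega)}(1)\qquad\text{whenever }\omega^n=1.
\end{equation}
He then developed two applications by separate calculations. Values at roots of unity gave instances of the cyclic sieving phenomenon (CSP) of Reiner, Stanton and White \cite{RSW}. One of them involves the $q$-Lucas numbers, which are traces of products of $2\times2$ matrices. Derivatives at roots of unity gave supercongruences.

The $q$-analogue of the theorem on traces fails for most matrices. In this paper we ask which matrices satisfy it, and how the two applications are related.

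\begin{definition}\label{def:sieve}
A \emph{transfer matrix} is a matrix $A(x,q)\in\Mat_s(\Z[x,q])$ together with an integer $\nu\ge1$, its \emph{modulus}. We take $\nu=1$ unless stated otherwise. For $n\ge1$ put
\[
T_n(x,q)=\Tr\big(A(x,q)A(q^{\nu}x,q)\cdots A(q^{(n-1)\nu}x,q)\big)=\sum_{m\ge0}T_{n,m}(q)x^m .
\]
Let $d$ be prime to $\nu$. We say that $A$ \emph{sieves at order $d$} if, for every root of unity $\omega$ of order $d$,
\begin{equation}\label{eq:sieve}
T_{dn,dm}(\omega)=T_{n,m}(1)\qquad\text{for all }n\ge1,\ m\ge0 .
\end{equation}
When $\nu=1$, we say that $A$ \emph{sieves} if it sieves at every order.
\end{definition}

By \eqref{eq:crit}, $A$ sieves if and only if every sequence $\{T_{Nn,Nm}(q)\}_{N\ge1}$ satisfies the $q$-Gauss congruences.

The name comes from the following model. Suppose that $A$ has non-negative coefficients. It is then the weighted adjacency matrix of a directed graph in which each edge $e$ has a monomial weight $x^{|e|}q^{\beta(e)}$. Let $X_{n,m}$ be the set of closed walks $w=(e_0,\dots,e_{n-1})$ with $\sum_i|e_i|=m$. Then
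\begin{equation}\label{eq:stat}
T_{n,m}(q)=\sum_{w\in X_{n,m}}q^{\stat(w)},\qquad \stat(w)=\sum_{i=0}^{n-1}\big(\nu i|e_i|+\beta(e_i)\big).
\end{equation}
The group $\Z/n\Z$ acts on $X_{n,m}$ by rotation. The triple $(X_{n,m},\Z/n\Z,T_{n,m}(q))$ exhibits the CSP if an element of order $d$ always has $T_{n,m}(\omega)$ fixed points, where $\ord(\omega)=d$. The fixed points are the $d$-fold repetitions of walks in $X_{n/d,m/d}$. If $d\nmid m$ there are none, and $T_{n,m}(\omega)=0$ when $\nu=1$ (Lemma~\ref{lem:curv}). So $A$ sieves if and only if all these triples exhibit the CSP. Families of this kind are called Lyndon-like in \cite{ALP}; see \cite{Gos} for their general theory.

\subsection{Notation}
We write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$, and ${n\brack m}_q$ for the Gaussian binomial coefficient. The characteristic polynomial of $A(x,1)$ is $\chi(x,y)=\det(y-A(x,1))$.

We call $A$ \emph{pointed} if $A(0,q)$ is independent of $q$, has characteristic polynomial $y^{s-1}(y-1)$, and fixes a vector $v\in\Z^s$ whose first entry is $1$. In that case the system
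\[
\vec F(x)=A(x,q)\vec F(q^\nu x),\qquad \vec F(0)=v,
\]
has a unique solution in $\Q(q)[[x]]^s$. Its first entry $F(x)$ is the \emph{generating function} of $A$.

This is the usual situation in partition theory. The vertices record what has to be remembered about the last few parts, and the first vertex is the empty state. Then $F$ counts the allowed partitions by length and size; see \cite[Ch.~8]{And} and \cite{CL}.

A pointed $A$ has a unique eigenvalue $\lambda_0(x)\in1+x\Z[[x]]$ at $q=1$. We call $A$ \emph{irreducible} if the degree of $\lambda_0$ over $\C(x)$ equals the rank of $A(x,q)$. This holds whenever $\chi$ is irreducible over $\C(x)$.

Every $F\in1+x\Q(q)[[x]]$ can be written uniquely as
\begin{equation}\label{eq:adm}
F(x)=\exp\Big(\sum_{m,j\ge1}\frac{\Omega_m(q^j)}{j(1-q^j)}x^{mj}\Big),\qquad \Omega_m(q)\in\Q(q).
\end{equation}
Following Kontsevich and Soibelman \cite[\S6]{KS}, $F$ is \emph{admissible} if every $\Omega_m$ lies in $\Z[q,q^{-1}]$. For the generating series of a symmetric quiver, the $\Omega_m$ are its Donaldson--Thomas invariants.

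\subsection{First examples}
\begin{example}
For $A=(1+x)$ we have $T_{n,m}(q)=q^{\binom m2}{n\brack m}_q$. Here it is $A(-x)$ that sieves. Replacing $x$ by $-x$ has no effect on sieving at odd orders. At even orders it amounts to multiplying $T_{n,m}$ by $q^{\binom m2}$.
\end{example}

\begin{example}\label{ex:lucas}
The matrix $A=\left[\begin{smallmatrix}1&x\\1&0\end{smallmatrix}\right]$ is pointed and irreducible, and $F=\sum_m q^{m(m-1)}x^m/(q;q)_m$ is the Rogers--Ramanujan series. The $T_{n,m}(q)$ are the refined $q$-Lucas polynomials. The statement that $A$ sieves is \cite[Thm.~1.2(2)]{Gor}.
\end{example}

\begin{example}\label{ex:schur}
In Schur's partitions, parts differ by at least $3$, and multiples of $3$ differ by at least $6$. They are generated by
\[
A=\begin{bmatrix}1+xq&xq^2&xq^3\\1&xq^2&xq^3\\1&0&0\end{bmatrix},\qquad \nu=3 .
\]
This matrix has rank $2$, and $\chi=y\,(y^2-(1+2x)y+x^2-x)$. The quadratic factor has discriminant $1+8x$, so $A$ is irreducible. Andrews, Bringmann and Mahlburg \cite{ABM} proved that
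\[
F(x)=\sum_{a,b\ge0}\frac{(-1)^bq^{(a+3b)^2+a(a-1)/2}\,x^{a+2b}}{(q;q)_a(q^6;q^6)_b}.
\]
\end{example}

\subsection{Main results}
Our first theorem, proved in \S\ref{sec:crit}, identifies cyclic sieving with the integrality of Donaldson--Thomas invariants.

\begin{thm}\label{thm:main}
Let $A$ be a pointed $s\times s$ transfer matrix with $\nu=1$ and generating function $F$. Consider the following statements.
\begin{enumerate}
\item $A$ sieves.
\item Equation \eqref{eq:sieve} holds at every order, for all $n,m$ with $n\ge s(m+1)$.
\item $F$ is admissible.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$. If $A$ is irreducible, all three are equivalent.
\end{thm}

Irreducibility cannot be dropped. The matrix $\operatorname{diag}(1,2x)$ has $F=1$ and does not sieve.

A series of \emph{Andrews--Gordon type} is one of the form
\begin{equation}\label{eq:AG}
\sum_{u\in\Z_{\ge0}^g}\frac{(-1)^{\alpha\cdot u}\,q^{Q(u)}\,x^{c\cdot u}}{(q^{a_1};q^{a_1})_{u_1}\cdots(q^{a_g};q^{a_g})_{u_g}} .
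\end{equation}
Here $\alpha\in\Z^g$, the $a_i$ and $c_i$ are positive integers, and $Q$ is an integer-valued polynomial of degree at most $2$ with $Q(0)=0$. We denote the Hessian of $Q$ by $M\in\Mat_g(\Z)$. Such series are known for the partitions of Gordon \cite{And74}, of Schur \cite{ABM} and of Kanade and Russell \cite{Kur,CL}, among many others. The next theorem shows that each such formula carries a sieving result.

\begin{thm}\label{thm:AG}
Let $A$ be pointed, with any modulus $\nu$, and suppose that its generating function is \eqref{eq:AG}. Let $d$ be prime to $\nu a_1\cdots a_g$. Assume that $d$ is odd, or that $\alpha_i\equiv M_{ii}\bmod 2$ for all $i$. Then \eqref{eq:sieve} holds at order $d$ for $n\ge s(m+1)$. If $A$ is irreducible, then $A$ sieves at order $d$.
\end{thm}

This contains Example~\ref{ex:lucas}. It also shows that the matrix of Example~\ref{ex:schur} sieves at every order prime to $6$.

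In \cite{Gor}, a supercongruence requires information on derivatives in addition to \eqref{eq:crit}. For transfer matrices, \eqref{eq:crit} alone is enough.

\begin{thm}\label{thm:super}
Let $A$ be any transfer matrix and $p$ an odd prime. Fix $n\ge1$ and $m\ge0$, and put $a_N(q)=T_{Nn,Nm}(q)$. Suppose that $a_N(\omega)=a_{N/\ord(\omega)}(1)$ whenever $\ord(\omega)$ is a power of $p$ dividing $N$. Then
\begin{equation}\label{eq:super}
a_{Np^h}(1)\equiv a_{Np^{h-1}}(1)\bmod p^{2h}\qquad\text{for all }N,h\ge1 .
\end{equation}
\end{thm}

Combining the last two theorems gives the following.

\begin{cor}\label{cor:AG}
Let $A$ be pointed with generating function \eqref{eq:AG}, and let $p\nmid2\nu a_1\cdots a_g$ be a prime. Then
\[
T_{np^h,mp^h}(1)\equiv T_{np^{h-1},mp^{h-1}}(1)\bmod p^{2h}
\]
for all $h\ge1$ and $n\ge s(m+1)$. If $A$ is irreducible, this holds for all $n\ge1$ and $m\ge0$.
\end{cor}

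In the range $n\ge s(m+1)$, congruences of this type are known for admissible series, through their classical limits and the framing theorems of \cite{KS,SVW}. Theorem~\ref{thm:super} needs no generating function and has no restriction on $m/n$.

We next settle the sieving problem for the standard two-parameter family of difference conditions. Let $k,r\ge1$. Let $X^{k,r}_{n,m}$ be the set of $n$-periodic sequences $(f_i)_{i\in\Z}$ of non-negative integers with
\[
f_0+\dots+f_{n-1}=m,\qquad f_i+f_{i+1}+\dots+f_{i+r-1}\le k\quad\text{for all }i .
\]
Put
\[
g_{n,m}(q)=\sum_{f\in X^{k,r}_{n,m}}q^{\sum_{i=0}^{n-1}if_i}.
\]
These are the polynomials $T_{n,m}$ of a pointed matrix $A_{k,r}$. Its vertices are the words of length $r-1$ with sum at most $k$. An edge appends a letter $f$ keeping the sum at most $k$, deletes the first letter, and has weight $x^f$. The generating function $F_{k,r}$ counts partitions into non-negative parts with $\pi_j\ge\pi_{j+k}+r$ for all $j$. The case $r=2$ gives Gordon's conditions, and $(k,r)=(1,2)$ is Example~\ref{ex:lucas}.

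\begin{thm}\label{thm:kr}\hspace{2em}
\begin{enumerate}
\item If $\gcd(d,k+1,r-1)=1$, then $A_{k,r}$ sieves at order $d$.
\item The triples $(X^{k,r}_{n,m},\Z/n\Z,g_{n,m}(q))$ exhibit the CSP for all $n,m$ if and only if $\gcd(k+1,r-1)=1$. The same condition is necessary and sufficient for $F_{k,r}$ to be admissible.
\item For every odd prime $p\nmid\gcd(k+1,r-1)$, all $n,h\ge1$ and all $m\ge0$,
\[
\big|X^{k,r}_{np^h,mp^h}\big|\equiv\big|X^{k,r}_{np^{h-1},mp^{h-1}}\big|\bmod p^{2h}.
\]
\end{enumerate}
\end{thm}

The proof, in \S\ref{sec:kr}, uses a determinant on a discrete torus and no multisum for $F_{k,r}$. The same coprimality condition appears in the work of Feigin, Jimbo, Miwa and Mukhin on Jack polynomials \cite{FJMM}. The sets $X^{k,r}_{n,m}$ also label quantum Hall states on a torus, with $\sum if_i$ as the momentum \cite{BR}.

\begin{remark}
The exponent $2h$ is best possible. Of the $126$ ways of placing five identical objects on a cycle of five sites, $25$ use at most two adjacent sites. Hence $|X^{4,2}_{5,5}|-|X^{4,2}_{1,1}|=101-1=100$, which is not divisible by $5^3$. So sieving by itself does not account for congruences modulo $p^{3h}$, such as those of the Ap\'ery numbers.
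\end{remark}

Our last theorem says that sieving is rigid, in contrast with the ordinary Gauss congruences. Definition~\ref{def:sieve} makes sense for complex coefficients, and we allow them here.

\begin{thm}\label{thm:finite}
Fix $s$ and $D$, and consider matrices $A\in\Mat_s(\C[x,q])$ with entries of degree at most $D$.
\begin{enumerate}
\item As $A$ runs over those that sieve, $\chi(x,y)$ takes only finitely many values, and they all lie in $\Q[x,y]$.
\item There is $d_0=d_0(s,D)$ such that $A$ sieves as soon as it sieves at all orders $d\le d_0$.
\end{enumerate}
\end{thm}

The proof gives no bound for $d_0$ or for the number of polynomials $\chi$.

\section{Methods}
Theorems~\ref{thm:main} and \ref{thm:AG} are deduced from two propositions, each of which concerns a single root of unity.

\subsection{Curvature}
For a root of unity $\omega$ of order $d$ prime to $\nu$, let
\[
C_\omega(x)=A(x,\omega)A(\omega^\nu x,\omega)\cdots A(\omega^{(d-1)\nu}x,\omega).
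\]
This is the curvature of the $q$-difference system, in the sense of Di Vizio \cite{DV}.

\begin{lem}\label{lem:curv}
The traces $T_{dn}(x,\omega)$ and the polynomial $\det(y-C_\omega(x))$ depend on $x$ only through $x^d$. Equation \eqref{eq:sieve} holds at $\omega$ for all $n,m$ if and only if
\[
\det(y-C_\omega(x))=\chi(x^d,y).
\]
\end{lem}
\begin{proof}
We have $T_{dn}(x,\omega)=\Tr(C_\omega(x)^n)$. Replacing $x$ by $\omega^\nu x$ permutes the factors of $C_\omega(x)$ cyclically, and $\omega^\nu$ has order $d$. This gives the first assertion. Hence \eqref{eq:sieve} says that $\Tr(C_\omega(x)^n)=\Tr(A(x^d,1)^n)$ for all $n$, and Newton's identities give the second.
\end{proof}

We shall use twice the following standard consequence of the $q$-binomial theorem for $q$-commuting variables:
\begin{equation}\label{eq:frob}
(U+V)^d=U^d+V^d\qquad\text{if }VU=\zeta UV\text{ and }\ord(\zeta)=d .
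\end{equation}

\subsection{General results}
Let $A$ be pointed, and put
\[
\lambda(x,q)=\frac{F(x)}{F(q^\nu x)} .
\]
We show in Lemma~\ref{lem:split} that $\lambda\in1+x\Z[q][[x]]$ and $\lambda(x,1)=\lambda_0(x)$. So we may define
\[
\Lambda_\omega(x)=\prod_{i=0}^{d-1}\lambda(\omega^{\nu i}x,\omega).
\]
This is a power series in $x^d$.

\begin{proposition}\label{prop:local}
Let $A$ be pointed, and let $\omega$ have order $d$ prime to $\nu$. The following are equivalent.
\begin{enumerate}
\item $\Lambda_\omega(x)=\lambda_0(x^d)$.
\item $T_{dn,dm}(\omega)=T_{n,m}(1)$ whenever $n\ge s(m+1)$.
\end{enumerate}
If $A$ is irreducible, they imply that $T_{dn,dm}(\omega)=T_{n,m}(1)$ for all $n,m$.
\end{proposition}

\begin{proposition}\label{prop:AG}
Under the hypotheses of Theorem~\ref{thm:AG}, we have $\Lambda_\omega(x)=\lambda_0(x^d)$ for every $\omega$ of order $d$.
\end{proposition}

These are proved in \S\ref{sec:crit} and \S\ref{sec:AG}. Together they give Theorem~\ref{thm:AG}.

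\section{Criteria for sieving}\label{sec:crit}
\subsection{An auxiliary lemma}
\begin{lem}\label{lem:split}
Let $A$ be pointed. There is $G(x)\in\mathrm{GL}_s(\Z[q][[x]])$ such that
\[
G(x)^{-1}A(x,q)G(q^\nu x)=\begin{bmatrix}\lambda(x,q)&*\\0&B(x,q)\end{bmatrix},
\]
where $B(0,q)$ is a nilpotent integer matrix. In particular, $\lambda\in1+x\Z[q][[x]]$ and $\lambda(x,1)=\lambda_0(x)$.
\end{lem}
\begin{proof}
Replace the first basis vector by $v$. This does not change first coordinates, so it does not change $F$. Write $A=\left[\begin{smallmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{smallmatrix}\right]$ with $A_{11}$ a scalar. At $x=0$ we now have $A_{11}=1$ and $A_{21}=0$, and $A_{22}$ is a nilpotent matrix $E$.

We look for a column $w(x)=\sum_{m\ge1}w_mx^m$ with
\[
\big(A_{11}+A_{12}w(q^\nu x)\big)\,w(x)=A_{21}+A_{22}w(q^\nu x).
\]
The coefficient of $x^m$ expresses $(1-q^{\nu m}E)w_m$ as a polynomial over $\Z[q]$ in the entries of $w_1,\dots,w_{m-1}$. The matrix $1-q^{\nu m}E$ is invertible over $\Z[q]$. So there is a solution with $w_m\in\Z[q]^{s-1}$.

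With $G=\left[\begin{smallmatrix}1&0\\w&1\end{smallmatrix}\right]$, the matrix $G(x)^{-1}A(x,q)G(q^\nu x)$ is block upper triangular. Its diagonal blocks are
\[
\tilde\lambda=A_{11}+A_{12}w(q^\nu x),\qquad B=A_{22}-w(x)A_{12}.
\]
Let $\tilde F\in1+x\Q(q)[[x]]$ solve $\tilde F(x)=\tilde\lambda\,\tilde F(q^\nu x)$. Then $\tilde F$ times the first column of $G$ solves the system that defines $\vec F$. Hence $\tilde F=F$ and $\tilde\lambda=\lambda$. At $q=1$ the transformation is a conjugation, so $\lambda(x,1)$ is an eigenvalue of $A(x,1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}
Apply Lemma~\ref{lem:split} to each factor of $C_\omega(x)$. The matrices $G$ telescope, since $\omega^{d}=1$. So $C_\omega(x)$ is conjugate to a block triangular matrix whose diagonal blocks are $\Lambda_\omega(x)$ and a product of $d$ matrices $B$. A product of $s$ such matrices vanishes modulo $x$. Therefore
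\[
T_{dn}(x,\omega)\equiv\Lambda_\omega(x)^n\bmod x^{\lfloor dn/s\rfloor},\qquad T_n(x,1)\equiv\lambda_0(x)^n\bmod x^{\lfloor n/s\rfloor}.
\]
If $n\ge s(m+1)$, it follows that
\begin{equation}\label{eq:dilute}
T_{dn,dm}(\omega)=[x^{dm}]\Lambda_\omega(x)^n,\qquad T_{n,m}(1)=[x^m]\lambda_0(x)^n .
\end{equation}
This shows that (1) implies (2).

For the converse, note that $[x^m]f^n$ equals $n[x^m]f$ plus a polynomial in the earlier coefficients of $f$, when $f(0)=1$. So (2) and \eqref{eq:dilute} give $[x^{dm}]\Lambda_\omega=[x^m]\lambda_0$, by induction on $m$.

Now suppose that (1) holds and that $A$ is irreducible of rank $e$. Both $A(x,1)$ and $C_\omega(x)$ have rank at most $e$. By Lemma~\ref{lem:curv} we may write
\[
\chi(x,y)=y^{s-e}P(x,y),\qquad \det(y-C_\omega(x))=y^{s-e}P_\omega(x^d,y),
\]
with $P$ and $P_\omega$ monic of degree $e$ in $y$. The series $\Lambda_\omega(x)=\lambda_0(x^d)$ is a non-zero eigenvalue of $C_\omega(x)$. Hence $P_\omega(x,\lambda_0(x))=0=P(x,\lambda_0(x))$. Since $\lambda_0$ has degree $e$ over $\C(x)$, we get $P_\omega=P$. Lemma~\ref{lem:curv} completes the proof. \qed

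\subsection{Proof of Theorem~\ref{thm:main}}
Clearly (1) implies (2). By Proposition~\ref{prop:local}, it is enough to show that $F$ is admissible if and only if $\Lambda_\omega(x)=\lambda_0(x^{\ord(\omega)})$ for all roots of unity $\omega$.

Since $\lambda\in1+x\Z[q][[x]]$, we can remove its coefficients one power of $x$ at a time and write
\[
\lambda(x,q)=\prod_{m\ge1}\prod_{j\ge0}(1-q^jx^m)^{-\gamma_{m,j}},\qquad \gamma_m(q)=\sum_j\gamma_{m,j}q^j\in\Z[q].
\]
Thus $\log\lambda=\sum_{m,j\ge1}\gamma_m(q^j)x^{mj}/j$. As $\log\lambda=\log F(x)-\log F(qx)$, comparison with \eqref{eq:adm} gives
\begin{equation}\label{eq:Omega}
\Omega_m(q)=\frac{\gamma_m(q)}{[m]_q}.
\end{equation}
Write also $\log\lambda=\sum_{m\ge1}b_m(q)x^m/m$. Then $b_m(q)=\sum_{e\mid m}e\,\gamma_e(q^{m/e})\in\Z[q]$, and M\"obius inversion yields
\[
m\,\gamma_m(q)=\sum_{d\mid m}\mu(d)\,b_{m/d}(q^d).
\]
The polynomial $[m]_q$ is monic with constant term $1$. So \eqref{eq:Omega} shows that $F$ is admissible if and only if $\{b_m(q)\}$ satisfies the $q$-Gauss congruences.

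On the other hand, if $\omega$ has order $d$, then
\[
\log\Lambda_\omega(x)=\sum_{m\ge1}b_{dm}(\omega)\frac{x^{dm}}{m},\qquad \log\lambda_0(x^d)=\sum_{m\ge1}b_m(1)\frac{x^{dm}}m .
\]
Hence the identities $\Lambda_\omega(x)=\lambda_0(x^d)$ are exactly condition \eqref{eq:crit} for $\{b_m(q)\}$. \qed

\section{Series of Andrews--Gordon type}\label{sec:AG}
Here we prove Proposition~\ref{prop:AG}. When all $a_i$ equal $1$ and $\alpha_i\equiv M_{ii}\bmod2$, it is a form of the admissibility theorem of Kontsevich and Soibelman \cite[\S6]{KS}. Related arguments at roots of unity, based on the $q$-difference equations, appear in \cite{GSWZ}. We give a direct proof that allows arbitrary $a_i$.

Let $H(t_1,\dots,t_g)$ be the series \eqref{eq:AG} with $t^u$ in place of $x^{c\cdot u}$, so that $F(x)=H(x^{c_1},\dots,x^{c_g})$. Let $\sigma_i$ be the substitution $t_i\mapsto qt_i$. Write $\sigma^z=\prod_j\sigma_j^{z_j}$ for $z\in\Z^g$, and let $M_i$ be the $i$-th row of $M$. With $\epsilon_i$ the $i$-th unit vector, we have $Q(u+\epsilon_i)=Q(u)+Q(\epsilon_i)+M_i\cdot u$. Comparing coefficients gives
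\begin{equation}\label{eq:UV}
(U_i+V_i)H=H,\qquad U_i=\sigma_i^{a_i},\qquad V_i=(-1)^{\alpha_i}q^{Q(\epsilon_i)}\,t_i\,\sigma^{M_i}.
\end{equation}
Let $\omega$ have order $d$ prime to $a_1\cdots a_g$. Let $\mathcal O$ be the ring of rational functions in $q$ that are regular at $\omega$.

\begin{lem}\label{lem:regular}
For every $z\in\Z^g$, the series $\sigma^zH/H$ has coefficients in $\mathcal O$.
\end{lem}
\begin{proof}
Write $\log H=\sum_{u\ne0}l_u(q)t^u$. Then
\[
\frac{\sigma^zH}{H}=\exp\Big(\sum_u(q^{z\cdot u}-1)l_u\,t^u\Big).
\]
The element $q^{z\cdot u}-1$ lies in the ideal of $\mathcal O$ generated by the $1-q^{u_i}$. So it suffices to show that $(1-q^{u_i})l_u\in\mathcal O$ for all $i$ and $u$. We use induction on $u_1+\dots+u_g$.

Divide \eqref{eq:UV} by $H$ and take the coefficient of $t^u$. In $V_iH/H$, this coefficient involves only indices of smaller total degree, so it lies in $\mathcal O$. In $U_iH/H$, it equals $(q^{a_iu_i}-1)l_u$ plus terms that involve only indices of smaller total degree. Hence $(1-q^{a_iu_i})l_u\in\mathcal O$. Finally, $1-q^{a_iu_i}$ and $1-q^{u_i}$ generate the same ideal of $\mathcal O$, because $a_i$ is prime to $d$.
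\end{proof}

\subsection{Proof of Proposition~\ref{prop:AG}}
By Lemma~\ref{lem:regular}, the operators $\sigma_j^{\pm1}$ and $t_j$ act on $\mathcal O[[t]]H$. So they act on its reduction modulo $q-\omega$, which is a free $\C[[t]]$-module with generator $H$. On this reduction $\sigma_j^d$ is $\C[[t]]$-linear. It is therefore multiplication by a series $Y_j(t)$ with $Y_j(0)=1$.

We have $U_iV_i=\omega^{a_i}V_iU_i$, and $\omega^{a_i}$ has order $d$. From \eqref{eq:frob} and \eqref{eq:UV} we obtain
\[
(U_i^d+V_i^d)H=H .
\]
Since $\omega^{d(d-1)/2}=(-1)^{d-1}$, we have
\[
V_i^d=(-1)^{d\alpha_i+(d-1)M_{ii}}\,t_i^d\,\sigma^{dM_i}.
\]
The parity hypothesis says that the sign here is $(-1)^{\alpha_i}$. Thus
\begin{equation}\label{eq:nahm}
Y_i^{a_i}+(-1)^{\alpha_i}\,t_i^d\prod_jY_j^{M_{ij}}=1\qquad(1\le i\le g).
\end{equation}
These equations determine the $Y_j$ degree by degree from $Y_j(0)=1$. Let $y_j(t)$ be the series obtained for $\omega=1$. By uniqueness,
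\[
Y_j(t_1,\dots,t_g)=y_j(t_1^d,\dots,t_g^d).
\]

Now put $t_j=x^{c_j}$. The substitution $x\mapsto q^\nu x$ becomes $\sigma^{\nu c}$. Hence $\lambda_0(x)^{-1}=\prod_jy_j^{\nu c_j}$. Likewise $\Lambda_\omega(x)^{-1}$, which is the value of $F(q^{\nu d}x)/F(x)$ at $q=\omega$, equals $\prod_jY_j^{\nu c_j}$. Therefore $\Lambda_\omega(x)=\lambda_0(x^d)$. \qed

\section{Supercongruences}
The argument below extends the classical proof of $\binom{ap}{bp}\equiv\binom ab\bmod p^2$ by counting orbits. The link between sieving and equidistribution of a statistic on cyclic words is exploited in \cite{AS}, and in \cite{Rei} for Donaldson--Thomas invariants.

\subsection{Proof of Theorem~\ref{thm:super}}
To allow negative coefficients, we give each edge a sign. A term $\pm c\,x^iq^j$ in an entry of $A$, with $c>0$, contributes $c$ edges of that sign. The sign of a walk is the product of the signs of its edges. Then \eqref{eq:stat} holds as a signed sum.

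Put $n'=Nnp^h$ and $m'=Nmp^h$. Moving the first edge $e_0$ of a walk in $X_{n',m'}$ to the end preserves its sign, and changes $\stat$ by $\nu(n'|e_0|-m')$. So the sign and the class of $\stat$ modulo $p^h$ are invariant under rotation.

The walks fixed by the rotation of order $p$ are the $p$-fold repetitions $w^p$ of walks $w\in X_{n'/p,m'/p}$. As $p$ is odd, $w^p$ has the same sign as $w$. Moreover,
\[
\stat(w^p)=p\stat(w)+\nu\,\frac{n'}p\cdot\frac{m'}p\cdot\frac{p(p-1)}2\equiv p\stat(w)\bmod p^h,
\]
because the extra term is divisible by $p^{2h-1}$.

Let $\mathcal Y$ be the set of the remaining walks. For $0\le c<p^h$, let $y_c$ be the signed number of walks in $\mathcal Y$ with $\stat\equiv c\bmod p^h$. Then
\begin{equation}\label{eq:Y}
a_{Np^h}(q)-a_{Np^{h-1}}(q^p)\equiv\sum_{c=0}^{p^h-1}y_cq^c\bmod (q^{p^h}-1).
\end{equation}
Let $\omega$ have order $p^j$, with $1\le j\le h$. By hypothesis, both $a_{Np^h}(\omega)$ and $a_{Np^{h-1}}(\omega^p)$ equal $a_{Np^{h-j}}(1)$. So the right-hand side of \eqref{eq:Y} vanishes at every $p^h$-th root of unity other than $1$. This means that all the $y_c$ are equal.

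The subgroup of $\Z/n'\Z$ of order $p^h$ acts freely on $\mathcal Y$, since each of its non-trivial subgroups contains the rotation of order $p$. Hence $p^h\mid y_0$. Putting $q=1$ in \eqref{eq:Y} gives
\[
a_{Np^h}(1)-a_{Np^{h-1}}(1)=p^hy_0\equiv0\bmod p^{2h}. \qed
\]

Corollary~\ref{cor:AG} follows, because the condition $n\ge s(m+1)$ is preserved when $n$ and $m$ are multiplied by the same positive integer.

\begin{remark}
Suppose that $A$ does not depend on $q$. Then the mean of $\stat$ on every rotation orbit in $X_{n,m}$ is $\nu m(n-1)/2$. If $\ord(\omega)$ divides $\gcd(n,m)$, then $\omega^{\stat}$ is constant on orbits, and so
\[
\omega\,T_{n,m}'(\omega)=\frac{\nu m(n-1)}2\,T_{n,m}(\omega).
\]
Thus the $q$-Gauss congruences for $\{T_{Nn,Nm}\}$ are automatically of order $2$ in the sense of \cite{Gor}. In this case \cite[Thm.~2.4]{Gor} lifts \eqref{eq:super} to a congruence modulo $[p^h]_q^2$.
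\end{remark}

\section{Proof of Theorem~\ref{thm:kr}}\label{sec:kr}
Put $\kappa=k+1$ and $\rho=r-1$. We read $g_{n,m}(\omega)$ as a coefficient of a determinant on a discrete torus. For $\omega=1$ and cyclic groups, such coefficients were interpreted by Loehr, Warrington and Wilf \cite{LWW}. The evaluation at other roots of unity is in the spirit of the Chambers relation for lattices with magnetic flux \cite{Cha}.

\subsection{Cycles on a torus}
Encode an $n$-periodic sequence $f$, with sum $m$ over a period, by the bi-infinite lattice path
\[
\cdots X^{f_0}YX^{f_1}Y\cdots,\qquad X=(1,0),\quad Y=(0,1).
\]
This path is invariant under translation by $\mathbf u=(m,n)$. The sequence lies in $X^{k,r}_{n,m}$ if and only if every window of $\kappa+\rho$ consecutive steps contains fewer than $\kappa$ steps $X$. Indeed, such a window with at least $\kappa$ steps $X$ meets at most $r$ of the blocks $X^{f_i}$. Conversely, $\kappa$ steps $X$ within $r$ consecutive blocks fit into one window.

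The average number of steps $X$ in a window is $(\kappa+\rho)m/(m+n)$. This is less than $\kappa$ exactly when
\[
N=n\kappa-m\rho>0 .
\]
So $X^{k,r}_{n,m}$ is empty if $N\le0$. Assume that $N>0$, and put
\[
\mathbf v=(\kappa,\rho),\qquad L=\Z\mathbf u+\Z\mathbf v .
\]
Let $\Gamma$ be the directed graph on the group $\Z^2/L$, which has order $N$, with one edge $X$ and one edge $Y$ leaving each vertex. A \emph{cycle} is a closed walk with distinct vertices, considered up to rotation. Its \emph{displacement} is the sum of its steps in $\Z^2$.

\begin{lem}\label{lem:cycles}\hspace{2em}
\begin{enumerate}
\item A sequence $f$ lies in $X^{k,r}_{n,m}$ if and only if one period of its path maps to a cycle of $\Gamma$.
\item A family of vertex-disjoint cycles with total displacement $\mathbf u$ consists of a single cycle.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The path is invariant under $\mathbf u$. So a period maps to a cycle if and only if no two points of the path differ by $t\mathbf v$ with $t\ge1$.

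If $f\in X^{k,r}_{n,m}$, then any $t(\kappa+\rho)$ consecutive steps contain fewer than $t\kappa$ steps $X$, so there are no such points. If $f\notin X^{k,r}_{n,m}$, some window has at least $\kappa$ steps $X$. Some other window has fewer than $\kappa$, as $N>0$. The count changes by at most $1$ when the window slides by one step. So some window has exactly $\kappa$ steps $X$, and its endpoints differ by $\mathbf v$.

(2) Disjoint cycles lift to disjoint periodic paths in $\Z^2$. Parametrize two such paths by the sum of the coordinates. The difference of their first coordinates changes by at most $1$ at each step. If their displacements were not parallel, this difference would take both signs, and the paths would meet. So all the displacements are positive real multiples of their sum $\mathbf u$. They lie in $L$, and $\mathbf u$ is part of a basis of $L$. Hence they are positive integer multiples of $\mathbf u$, and there is only one of them.
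\end{proof}

\subsection{A twisted determinant}
Let $\omega$ have order $d$ dividing $\gcd(n,m)$. Choose $\theta\in\C$ with $\theta^d=\omega^{\kappa\rho d(d-1)/2}$. Let $\mathcal H$ be the space of functions $\phi\colon\Z^2\to\C$ such that, for all $z=(j,i)$,
\[
\phi(z+\mathbf u)=\phi(z),\qquad \phi(z+\mathbf v)=\theta\,\omega^{-\rho j}\phi(z).
\]
The two conditions are compatible because $d\mid m$, so $\dim\mathcal H=N$. The choice of $\theta$ ensures that $\phi(z+d\mathbf v)=\phi(z)$. The operators
\[
(U\phi)(j,i)=\omega^i\phi(j+1,i),\qquad (V\phi)(j,i)=\phi(j,i+1)
\]
preserve $\mathcal H$, and they satisfy $VU=\omega UV$. Define
\[
\Delta_{n,m,\omega}(x,y)=\det(1-xU-yV\mid\mathcal H).
\]

\begin{lem}\label{lem:coeff}
We have $[x^my^n]\Delta_{n,m,\omega}=-\frac Nn\,g_{n,m}(\omega)$.
\end{lem}
\begin{proof}
Use as coordinates on $\mathcal H$ the values at a set of representatives of $\Z^2/L$. Then $xU+yV$ is a weighted adjacency matrix of $\Gamma$. The determinant is a sum over families of vertex-disjoint cycles, in which each cycle contributes minus the product of its edge weights. By Lemma~\ref{lem:cycles}(2), only single cycles contribute to $x^my^n$.

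Consider a cycle of displacement $\mathbf u$ that reads $X^{f_0}Y\cdots X^{f_{n-1}}Y$ when started at $(j_0,i_0)$. The functions in $\mathcal H$ are $\mathbf u$-periodic and $d\mid m$. So the product of its edge weights is
\[
x^my^n\,\omega^{\sum_i(i_0+i)f_i}=x^my^n\,\omega^{\sum_iif_i}.
\]
Each such cycle has $n$ edges $Y$. By Lemma~\ref{lem:cycles}(1), a cycle with a marked edge $Y$ is the same as a pair consisting of a vertex of $\Gamma$ (the endpoint of the marked edge) and an element of $X^{k,r}_{n,m}$. The formula follows.
\end{proof}

\begin{lem}\label{lem:norm}
If $\gcd(d,\kappa,\rho)=1$, then $\Delta_{n,m,\omega}(x,y)=\Delta_{n/d,m/d,1}(x^d,y^d)$.
\end{lem}
\begin{proof}
Conjugation by $VU^{-1}$ multiplies both $U$ and $V$ by $\omega$. Together with \eqref{eq:frob}, this gives
\begin{equation}\label{eq:norm}
\Delta_{n,m,\omega}(x,y)^d=\prod_{t=0}^{d-1}\det\big(1-\omega^t(xU+yV)\big)=\det(1-x^dU^d-y^dV^d).
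\end{equation}
The operators $U^d$ and $V^d$ are the translations by $(d,0)$ and $(0,d)$. So $\Z^2$ acts on $\mathcal H$, with $z$ acting as translation by $dz$. The lattice $L'=\Z(\mathbf u/d)+\Z\mathbf v$ acts trivially, and $|\Z^2/L'|=N/d$.

We claim that $dz\in L$ implies $z\in L'$. If $dz=a\mathbf u+t\mathbf v$, then $d$ divides $t\kappa$ and $t\rho$. Hence $d\mid t$, which proves the claim.

So for $z\notin L'$, translation by $dz$ moves every class of $\Z^2/L$, and has trace $0$ on $\mathcal H$. Therefore $\mathcal H$ is the sum of $d$ copies of the regular representation of $\Z^2/L'$. The right-hand side of \eqref{eq:norm} is thus $\Delta_{n/d,m/d,1}(x^d,y^d)^d$. Both polynomials in the statement have constant term $1$, so they are equal.
\end{proof}

\subsection{Conclusion}
Suppose that $\gcd(d,\kappa,\rho)=1$ and $d\mid\gcd(n,m)$. The ratio $N/n$ does not change when $(n,m)$ is replaced by $(n/d,m/d)$. So Lemmas~\ref{lem:coeff} and \ref{lem:norm} give
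\[
g_{n,m}(\omega)=g_{n/d,m/d}(1).
\]
If $N\le0$, both sides vanish. This proves part (1). Part (3) follows from it and Theorem~\ref{thm:super}.

If $\gcd(\kappa,\rho)=1$, then $A_{k,r}$ sieves by part (1), and $F_{k,r}$ is admissible by Theorem~\ref{thm:main}.

It remains to treat the case where a prime $\ell$ divides both $\kappa$ and $\rho$. Let $\omega$ have order $\ell$. Take $m=\kappa$, and let $n$ be a large multiple of $\ell$. An $n$-periodic sequence with sum $\kappa$ is excluded from $X^{k,r}_{n,\kappa}$ exactly when its support modulo $n$ lies in $r$ consecutive sites. Such a sequence is determined by its first occupied site together with a partition in a $k\times\rho$ box. Since $\omega^\kappa=1$, we get
\[
g_{n,\kappa}(\omega)={n+\kappa-1\brack\kappa}_\omega-n{k+\rho\brack k}_\omega .
\]
The $q$-Lucas theorem states that ${a\ell+b\brack a'\ell+b'}_\omega=\binom a{a'}{b\brack b'}_\omega$ for $0\le b,b'<\ell$. It yields
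\[
g_{n,\kappa}(\omega)=\binom{n/\ell+\kappa/\ell-1}{\kappa/\ell}-n\binom{\kappa/\ell+\rho/\ell-1}{\rho/\ell}.
\]
The first term equals $g_{n/\ell,\kappa/\ell}(1)$, because $\kappa/\ell\le k$ and $n/\ell\ge r$. The second term is not zero. So the CSP fails. As $n$ is arbitrarily large, statement (2) of Theorem~\ref{thm:main} fails too, and $F_{k,r}$ is not admissible. \qed

\section{Proof of Theorem~\ref{thm:finite}}
The equations \eqref{eq:sieve} are polynomial equations in the coefficients of $A$. So the matrices that sieve form a Zariski closed subset $\mathcal Z$ of a complex affine space. By Hilbert's basis theorem, finitely many of the equations suffice to define it. This proves part (2).

Let $A\in\mathcal Z$, and let $R\subseteq\C$ be the ring generated by its coefficients. We show that every number $t=T_{n,m}(1)$ is rational.

Let $p$ be a prime and $\varphi\colon R\to\overline{\mathbb F}_p$ a homomorphism. Let $\omega$ have order $p$. Then $\varphi$ extends to the integral extension $R[\omega]$, and necessarily $\varphi(\omega)=1$. In characteristic $p$ we have $\Tr(B^p)=\Tr(B)^p$ for every square matrix $B$ over a commutative ring. Taking for $B$ the image of $A(x,1)^n$, we find that
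\[
\varphi(t)=\varphi\big(T_{pn,pm}(\omega)\big)=\varphi\big(T_{pn,pm}(1)\big)=\varphi(t)^p .
\]
So $\varphi(t)\in\mathbb F_p$ for every $p$ and every $\varphi$.

Since $R$ is a finitely generated domain, there is a non-zero $\delta\in\Z[t]$ with the following property \cite[Prop.~5.23]{AM}: every homomorphism $\Z[t]\to\overline{\mathbb F}_p$ that does not kill $\delta$ extends to $R$.

Suppose that $t$ is transcendental. For large $p$, we can send $t$ to an element outside $\mathbb F_p$ without killing $\delta$, a contradiction.

Suppose that $t$ is algebraic and irrational. By Chebotarev's theorem, its minimal polynomial has a root outside $\mathbb F_p$ modulo infinitely many primes $p$. For large such $p$, sending $t$ to that root does not kill $\delta$, again a contradiction. Hence $t\in\Q$.

Each $T_{n,m}(1)$ is therefore a regular function on $\mathcal Z$ that takes only rational values. A non-constant regular function on an irreducible complex variety takes uncountably many values. So $T_{n,m}(1)$ is constant on each of the finitely many irreducible components of $\mathcal Z$. By Newton's identities, $\chi$ is a polynomial over $\Q$ in $y$ and $T_1(x,1),\dots,T_s(x,1)$. This proves part (1). \qed

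\end{document}
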